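\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}

\newcommand{\tO}{\widetilde O}
\newcommand{\lv}{\mathrm{lev}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Fully Dynamic Maximal Independent Set in $O(n^{1.34})$\\ Worst-Case Time against an Adaptive Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximal independent set (MIS) of an $n$-vertex graph with $m$ edges can be recomputed in $O(n+m)$ time after each edge insertion or deletion, which is quadratic in $n$ for dense graphs. To our knowledge, all faster published algorithms that maintain an MIS explicitly in general graphs are amortized or assume an oblivious adversary.

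We give a randomized algorithm with \emph{worst-case} update time $O(n^{1.34})$ against an \emph{adaptive} adversary, who may even inspect the algorithm's memory. More precisely, the exponent is $\omega(1,1,1/3)-2/3+\epsilon$ for any fixed $\epsilon>0$, where $\omega(1,1,1/3)<2.0066$ is the exponent of multiplying an $n\times n$ matrix by an $n\times n^{1/3}$ matrix.

The main ingredient is a static data structure that is built in $O(n^{2.007})$ time. Given any $O(n^{2/3})$ edge changes, it returns an MIS of the changed graph in $\tO(n^{4/3})$ time.
\end{abstract}

\section{Introduction}

This paper concerns the time needed to restore a maximal independent set (MIS) after a single change to a graph. The graph has a fixed set of $n$ vertices, and each \emph{update} inserts or deletes one edge. We write $m$ for the number of edges and $\Delta$ for the maximum degree. The MIS must be \emph{explicit}: after each update the algorithm lists the vertices that joined it and those that left it. The updates come from an \emph{adaptive} adversary, who sees each answer before choosing the next update.

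When an edge is inserted between two vertices of the MIS, one of them must leave. Up to $\Delta$ vertices may then become undominated, and choosing an MIS among them can take $\Theta(\Delta^2)$ time. Assadi, Onak, Schieber and Solomon \cite{AOSS18} observed that such updates cannot be frequent, so the \emph{amortized} cost is only $O(\Delta)$. They also showed that an adaptive adversary can force $\Omega(n)$ changes to the MIS in one update. Thus the \emph{worst-case} update time lies between $\Omega(n)$ and $O(n^2)$. We know of no published bound of the form $O(n^{2-\epsilon})$.

\medskip\noindent{\bf Our results.}
We maintain an MIS against an adaptive adversary in $O(n^{1.34})$ worst-case time per update (Theorem~\ref{thm:main}). The time bound always holds, and each answer is correct with high probability. The adversary may see the entire memory, including all random bits drawn so far. If $\omega(1,1,1/3)=2$, the bound becomes $O(n^{4/3+\epsilon})$ for every fixed $\epsilon>0$.

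This follows from a static result (Theorem~\ref{thm:oracle}). In $O(n^{2.007})$ time we preprocess a graph so that, for every set of at most $2n^{2/3}$ edge changes, an MIS of the changed graph can be found in $\tO(n^{4/3})$ time.\footnote{The notation $\tO$ hides factors polylogarithmic in $n$.}

The algorithm is faster than recomputation whenever $m\gg n^{1.34}$. We do not reach the $\Omega(n)$ lower bound, and our proof needs both randomization and fast matrix multiplication.

\subsection{Related Work}

Censor-Hillel, Haramaty and Karnin \cite{CHK16} studied dynamic MIS in distributed networks. In the sequential setting, the deterministic amortized bound $O(\min\{\Delta,m^{3/4}\})$ of \cite{AOSS18} was improved to $O(\min\{\Delta,m^{2/3}\})$ by Gupta and Khan \cite{GK21}; see also Du and Zhang \cite{DZ18}. Chen, Fan and Zhang \cite{CFZ26} recently obtained a randomized amortized bound of $\tO(m^{5/8})$ against an adaptive adversary.

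Against an oblivious adversary, polylogarithmic expected update time is known \cite{BDHSS19,CZ19}. Bernstein, Bhattacharya, Fischer, Kiss and Saranurak \cite{BBFKS26} separated the two adversaries. Under the combinatorial Boolean matrix multiplication hypothesis, combinatorial algorithms need $n^{1-o(1)}$ amortized time against an adaptive one.

Several of our ingredients have precedents. Letting a vertex enter the independent set on incomplete information, and evicting its neighbors afterwards, goes back to \cite{AOSS18}. Doing so with sampled domination witnesses is the approach of \cite{CFZ26}. Admitting an element when it outweighs its conflicts by a constant factor is the rule used for streaming weighted matching in \cite{FKMSZ05}. We control the reuse of samples by a union bound over sequences of decisions, as in the computation-paths method of \cite{BJWY20}. Finally, precomputing many solutions with low congestion, and repairing them after a batch of changes, is the plan of worst-case algorithms for dynamic shortest paths \cite{Tho05,ACK17,PW20}.

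\subsection{Overview of the Algorithm}

This subsection is informal. Let $\sigma=n^{2/3}$. Once every $\sigma$ updates we can afford about $n^2$ time in the background. We use it to compute many independent sets. The goal is that any $\sigma$ edge changes leave only $\tO(\sigma)$ vertices undominated in a typical one of them. The greedy algorithm handles these vertices in $\tO(\sigma^2)$ time.

Suppose that new edges appear inside an independent set $I$. We order $I$ at random and remove the later endpoint of each new edge. A vertex $x$ with $k$ neighbors in $I$ loses them all only if the first of them is removed, and a given new edge causes this with probability $O(1/k^2)$. So the expected harm of a new edge at $v\in I$ is governed by the sum of $1/k^2$ over the vertices that rely on $v$. This is essentially the \emph{load} of $v$. We want every vertex to have polylogarithmic load on average over our sets.

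We generate the sets by a weighted local search. All weights start at $1$, and the weight of a vertex is halved whenever it has carried too much load. A vertex $x$ may enter $I$ if its neighbors in $I$ weigh much less than $x$ in total. Hence a vertex of weight $1$ that relies on vertices of weight $1/t$ should have $\Omega(t)$ such neighbors, and it puts a total load of only $O(1/t)$ on them. As a result, at most $n/t$ vertices ever reach weight $1/t$.

Vertices of weight $1/t$ may enter $I$ about $nt$ times in all, so they cannot always notify all their neighbors. They notify the vertices of weight $1$ only with probability about $1/t$. The search can bias these samples, so we also \emph{audit} randomly chosen vertices exactly. The audits measure the true loads and find vertices that the samples have misled. The whole search takes $\tO(n^2)$ time.

The repair needs exact neighbor counts, which the search never computes. Here a second balance helps. The vertices of weight $1/t$ may change $t$ times as often as those of weight $1$, but there are at most $n/t$ of them. Their counts can be recovered from the product of an $n\times(n/t)$ matrix and an $(n/t)\times tn^{1/3}$ matrix, and this product takes nearly quadratic time for every $t\le n^{1/3}$.

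\section{Preliminaries}

Graphs are stored as adjacency matrices on $V=\{1,\dots,n\}$, and $N_G(x)$ is the set of neighbors of $x$ in $G$. A set \emph{dominates} $x$ if it contains a neighbor of $x$. An MIS is an independent set that dominates every vertex outside it. By adding isolated vertices we may assume that $n$ is a sufficiently large power of $8$. Put
\[
\sigma=n^{2/3},\qquad h=\tfrac13\log_2 n,\qquad \Lambda=C\log_2 n,
\]
where $C$ is a large integer constant. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, where $c$ can be made any constant by increasing $C$.

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. This function is convex and is invariant under permutations of its arguments \cite{LR83}. By \cite{VXXZ24}, $\omega(1,1,1)\le 2.371552$ and $\omega(1,1,0.321334)=2$. Convexity gives
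\[
\mu:=\omega(1,1,1/3)<2.0066 .
\]

We use the following standard concentration bound.

\begin{lemma}\label{lem:conc}
Let $Y_1,Y_2,\ldots\in[0,b]$ be random variables, and let $\bar Y_t$ be the expectation of $Y_t$ given the history before it. With probability at least $1-2e^{-\Lambda}$, for every $T$,
\[
\sum_{t\le T}Y_t\le 2\sum_{t\le T}\bar Y_t+b\Lambda
\qquad\text{and}\qquad
\sum_{t\le T}\bar Y_t\le 2\sum_{t\le T}Y_t+2b\Lambda .
\]
\end{lemma}
\begin{proof}
For $y\in[0,1]$ we have $e^y\le1+2y$ and $e^{-y}\le 1-y/2$. So $\exp(\sum_{t\le T}(Y_t-2\bar Y_t)/b)$ and $\exp(\sum_{t\le T}(\bar Y_t/2-Y_t)/b)$ are nonnegative supermartingales that start at $1$. By the maximal inequality, each ever exceeds $e^{\Lambda}$ with probability at most $e^{-\Lambda}$.
\end{proof}

\section{Independent Sets of Low Load}\label{sec:gen}

Throughout this section the graph $G$ is fixed, and there is no adversary. We describe a random process that passes through many independent sets, and we show that every vertex has small load on average over time.

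\subsection{Data Structures}

The process keeps the following information.
\begin{itemize}
\item A \emph{level} $\lv(v)\in\{0,\dots,h\}$ for each vertex $v$. Levels start at $0$ and never decrease. The \emph{weight} of $v$ is $w(v)=2^{-\lv(v)}$. Vertices of level $h$ are \emph{retired}, and the others are \emph{active}. We keep a list of each set $U_i=\{v:\lv(v)\ge i\}$.

\item A set $I$ of active vertices, initially empty. A \emph{life} of $v$ lasts from an entry of $v$ into $I$ until its next removal. The level of $v$ will not change during a life.

When a life of level $j$ begins, we toss an independent \emph{$i$-coin} for each $0\le i<h$. It shows heads with probability $\min\{1,\Lambda2^{i-j}\}$. If it does, $v$ is \emph{visible to level $i$} throughout this life. In particular, $v$ is always visible to the levels $i\ge j$.

\item For each active $x$, a search tree $\Vis(x)$ of its neighbors in $I$ that are visible to level $\lv(x)$, ordered by level and then by index. The first element of $\Vis(x)$, if there is one, is the \emph{witness} $\pi(x)$. An active vertex outside $I$ with no witness is \emph{free}.

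\item A \emph{charge} $\ch(v)$ for each vertex, initially $0$. An active vertex is \emph{overcharged} if $\ch(v)\ge\theta$, where $\theta=76h^2$. The free vertices and the overcharged vertices are kept in search trees.
\end{itemize}

A \emph{state} consists of the set $I$, the levels and the witnesses. We write $I_j$ for the set of level-$j$ vertices of $I$. The next quantities are determined by the state, but the process does not maintain them.

\begin{definition}\label{def:load}
Suppose that $x$ has a witness, of level $\ell$. Let $j\ge\ell$ be the smallest level that maximizes $2^{-j}|N_G(x)\cap I_j|$ over all levels at least $\ell$. Put $D(x)=N_G(x)\cap I_j$ and $k(x)=|D(x)|\ge 1$, and for $v\in V$ put
\[
\varphi(x,v)=\frac{\mathbf 1[v\in D(x)]}{k(x)^2}+\frac{\mathbf 1[v=\pi(x)]}{k(x)} .
\]
The \emph{load} of $v$ is $\Phi(v)=\sum_x\varphi(x,v)$, summed over all $x$ that have a witness.
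\end{definition}

Note that $\varphi(x,v)\le2$ and $\Phi(v)\le 2n$. In Section~\ref{sec:repair}, the first term of $\varphi$ will bound the number of vertices that need repair. The second will bound the time needed to find them.

\subsection{Algorithm}

The process repeats the procedure \texttt{step} of Figure~\ref{fig:step}. A step that reaches line~3 is called a \emph{tick}. The process stops after $n^2$ ticks or $n^3$ steps, whichever comes first.

\begin{figure}[!ht]
\fbox{\begin{minipage}{0.96\textwidth}
\texttt{step}:
\begin{enumerate}
\item If some vertex is overcharged, \emph{promote} the one of smallest index, $v$: remove $v$ from $I$ if it is there, increase $\lv(v)$ by one, and set $\ch(v)=0$.
\item Otherwise, if some vertex is free, call $\texttt{enter}(x)$ for the free vertex $x$ of smallest index.
\item Otherwise, pick $x\in V$ uniformly at random. If $x$ has a witness, let $i=\lv(x)$ and $\ell=\lv(\pi(x))$, and with probability $2^{i+\ell}/n$ \emph{audit} $x$:
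  \begin{enumerate}
  \item Scan $U_\ell$ to compute $N_G(x)\cap I\cap U_\ell$ and $D(x)$.
  \item Add $2^{-i-\ell}\varphi(x,v)$ to $\ch(v)$ for each $v\in D(x)\cup\{\pi(x)\}$.
  \item If $N_G(x)\cap I\cap U_\ell$ has total weight at most $w(x)/4$, call $\texttt{enter}(x)$.
  \end{enumerate}
\end{enumerate}
$\texttt{enter}(x)$:
\begin{enumerate}
\item Scan $U_{\lv(x)}$, and \emph{evict} from $I$ every neighbor of $x$ found there.
\item Insert $x$ into $I$ and toss the coins of its new life.
\end{enumerate}
\end{minipage}}
\caption{One step of the process. The trees $\Vis$ are updated after every change.}
\label{fig:step}
\end{figure}

We refer to $\ell$ as the \emph{level of the audit}. The audit probability is less than $1$, because $2^{i+\ell}<4^h=n^{2/3}$. The analysis rests on two invariants.

\begin{invariant}\label{inv:ind}
The set $I$ is independent. At the start of a tick, every active vertex outside $I$ has a witness.
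\end{invariant}

\begin{invariant}\label{inv:size}
$|U_i|\le n/2^i$ for every $0\le i\le h$.
\end{invariant}

Invariant~\ref{inv:ind} always holds. Its second part follows from line~2. For the first part, suppose that $x$ enters at level $i$. Either $x$ is free, or its witness has weight at most $w(x)/4$ and hence has level above $i$. In both cases $\Vis(x)$ contains no vertex of level at most $i$. All such vertices of $I$ are visible to level $i$, so none of them is adjacent to $x$. The scan of $U_i$ therefore evicts every neighbor of $x$ from $I$.

Invariant~\ref{inv:size} holds w.h.p. To prove it we first bound the activity of the process.

\subsubsection{Bounding the Weight of the Entries}

Let $N_i$ be the number of calls to \texttt{enter} for vertices of level $i$, and let $W=\sum_i2^{-i}N_i$.

\begin{lemma}\label{lem:weight}
W.h.p., $W\le 7hn$.
\end{lemma}
\begin{proof}
Define the \emph{threshold} of an entry to be the level of the audit if it comes from line~3(c), and $h$ if it comes from line~2. An eviction is \emph{hidden} if the evicted vertex has level below the threshold. The evictions that are not hidden have total weight at most $W/4$, by the test in line~3(c). A witness is a visible neighbor of lowest level. Hence, if a life ends in a hidden eviction by a vertex of level $i$, its $i$-coin showed tails.

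Let $P\le hn$ be the number of promotions. Fix a level $i$. We claim that w.h.p.\ the hidden evictions made by entries of level $i$ have total weight at most $2^{-i}(N_i+P)/4$.

Draw all the randomness in advance. The choices of line~3 are indexed by the step number. For each vertex $v$, each $r\ge1$ and each level $i'$ there is a uniform number $\xi(v,r,i')\in[0,1)$. If the $r$-th life of $v$ has level $j$, its $i'$-coin shows heads when $\xi(v,r,i')<\Lambda2^{i'-j}$. Condition on all of this randomness except the numbers $\xi(\cdot,\cdot,i)$.

The \emph{transcript} of a run has one record for each promotion and for each entry of level $i$. A record gives the step number, the vertex, and either the threshold of the entry or a mark for a promotion. There are at most $n^3\cdot n\cdot(h+2)\le n^5$ possible records.

The first $N$ records determine $I$, the levels and the life numbers up to the step of the $N$-th record, without reference to any $i$-coin. This follows by induction on the steps.
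\begin{itemize}
\item The effect of a recorded step is given by its record.
\item An unrecorded step is not a promotion. If a vertex of level other than $i$ is free, then the step executes line~2. The entering vertex does not have level $i$, so it is the free vertex of smallest index among the other levels. These free vertices are determined by coins that we have fixed.
\item If the step is unrecorded and no vertex of another level is free, then the step is a tick. If it picks a vertex of level $i$, then $I$ does not change, since there is no record. If it picks any other vertex, the outcome is determined by randomness that we have fixed.
\end{itemize}

So each possible sequence of $N$ records determines a set of distinct lives, with their levels, that end in hidden evictions by entries of level $i$. Let $H$ be their total weight. The transcript can begin with this sequence only if all their $i$-coins show tails. This has probability at most $\exp(-\Lambda2^iH)$, which is below $e^{-\Lambda N/4}$ if $H>2^{-i}N/4$. By a union bound, the claim fails with probability at most $\sum_{N\ge1}n^{5N}e^{-\Lambda N/4}\le 2n^5e^{-\Lambda/4}$.

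Summing the claim over $i$, all hidden evictions have total weight at most $W/4+P/2$. Promotions remove a total weight of at most $n\sum_j2^{-j}\le2n$ from $I$. The final weight of $I$ is at most $n$. Therefore
\[
W\le n+W/4+(W/4+P/2)+2n,
\]
and so $W\le6n+P\le7hn$.
\end{proof}

Each entry contributes at least $2^{-h}$ to $W$. So w.h.p.\ there are at most $7hn^{4/3}$ entries, and the process completes all of its $n^2$ ticks.

\subsubsection{Bounding the Sizes of the Levels}

Let $A$ be the sum of $2^{-\ell}$ over all audits, where $\ell$ is the level of the audit.

\begin{lemma}\label{lem:size}
W.h.p., Invariant~\ref{inv:size} holds throughout the run and $A\le 3hn$.
\end{lemma}
\begin{proof}
Consider the run up to and including the first violation of Invariant~\ref{inv:size}, or the whole run if there is none. In this part of the run, the expected contribution of a tick to $A$ is at most
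\[
\frac1n\sum_{x\text{ active}}\frac{2^{\lv(x)}}{n}\le\frac1{n^2}\sum_{i<h}2^i|U_i|\le\frac hn .
\]
By Lemma~\ref{lem:conc}, w.h.p.\ this part contributes at most $2hn+\Lambda\le3hn$ to $A$. Assume this and the bound of Lemma~\ref{lem:weight}. It remains to show that there is no violation.

Consider an audit of level $\ell$, of a vertex $x$ of level $i$. Let $j\ge\ell$ be the level of $D(x)$, and let $k=k(x)$. The audit hands out the amount $a=2^{-i-\ell}/k$ twice: once in total to $D(x)$, and once to $\pi(x)$. Every recipient has level at most $j$. There are two cases.

\smallskip\noindent\emph{Case 1: $x$ enters.} The choice of $j$ gives $2^{-j}k\ge w(\pi(x))=2^{-\ell}$. Hence $a\le2^{-i}2^{-j}$.

\smallskip\noindent\emph{Case 2: $x$ does not enter.} Its neighbors in $I\cap U_\ell$ have weight more than $2^{-i}/4$ and lie on at most $h$ levels. So $2^{-j}k>2^{-i}/(4h)$, and $a\le4h\,2^{-\ell}2^{-j}$.

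\smallskip
Fix a level $q<h$. An audit gives charge to a vertex of level $q$ only if $j\ge q$. The factors $2^{-i}$ in Case~1 sum to at most $W$, and the factors $2^{-\ell}$ in Case~2 sum to at most $3hn$. So the total charge given to vertices while they have level $q$ is at most
\[
2\cdot2^{-q}(7hn+4h\cdot3hn)\le38h^2n/2^q .
\]
Each promotion out of level $q$ uses up at least $\theta=76h^2$ of this charge. Thus $|U_{q+1}|\le n/2^{q+1}$ for every $q<h$, and no violation occurs.
\end{proof}

\subsubsection{Bounding the Time and the Loads}

\begin{lemma}\label{lem:time}
W.h.p., the process takes $\tO(n^2)$ time.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:weight} and~\ref{lem:size}. The ticks cost $\tO(n^2)$ apart from the audits. An audit of level $\ell$ costs $\tO(|U_\ell|)$, for a total of $\tO(nA)$. A promotion of $v$ rebuilds $\Vis(v)$ in $\tO(n)$ time, and there are at most $hn$ promotions. The scans in \texttt{enter} cost $O(nW)$ in total.

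It remains to update the trees $\Vis$ when a life begins or ends. For each level $i$ to which the life is visible, we scan $U_i$ for the neighbors of level $i$. This costs $\tO(nY)$, where $Y\le2$ is the sum of $2^{-i}$ over these levels. For a life of level $j$, the expectation of $Y$ before its coins are tossed is at most $\sum_{i<h}\Lambda2^{i-j}2^{-i}=h\Lambda2^{-j}$. By Lemma~\ref{lem:conc}, w.h.p.\ the values $Y$ of all lives sum to at most $2h\Lambda W+2\Lambda=\tO(n)$.
\end{proof}

\begin{lemma}\label{lem:load}
Let $\Phi_t(v)$ be the load of $v$ at the start of the $t$-th tick. W.h.p., every vertex $v$ satisfies $n^{-2}\sum_t\Phi_t(v)=O(\Lambda^3)$.
\end{lemma}
\begin{proof}
Let $Y_t\le2$ be the charge that $v$ receives in tick $t$. A vertex $x$ of level $i$ with a witness of level $\ell$ is audited with probability $2^{i+\ell}/n^2$, and then it gives $v$ the charge $2^{-i-\ell}\varphi(x,v)$. Hence $\bar Y_t=\Phi_t(v)/n^2$.

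Only active vertices receive charge, and none is overcharged at the start of a tick. So $v$ receives at most $\theta+2$ on each of $h$ levels, and $\sum_tY_t\le h(\theta+2)$. Lemma~\ref{lem:conc} gives $\sum_t\bar Y_t\le2h(\theta+2)+4\Lambda=O(\Lambda^3)$ w.h.p. A union bound over $v$ completes the proof.
\end{proof}

Before the run, we choose $n$ tick numbers independently and uniformly from $\{1,\dots,n^2\}$. We store the state at the start of each chosen tick, in order of time and with repetitions. This takes $O(n)$ time per state.

\begin{theorem}\label{thm:states}
In $\tO(n^2)$ time one can compute a sequence of $n$ states that w.h.p.\ has the following properties.
\begin{enumerate}
\item[(P1)] In each state, $I$ is independent, at most $\sigma$ vertices are retired, and every active vertex outside $I$ has a witness.
\item[(P2)] For every vertex $v$, the average of $\Phi(v)$ over the $n$ states is $O(\Lambda^3)$.
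\item[(P3)] For each $j<h$, the sets $I_j$ of all the states have a union of size at most $n/2^j$. The symmetric differences between consecutive sets $I_j$ have total size at most $14hn2^j$.
\end{enumerate}
\end{theorem}
\begin{proof}
We stop the process if it exceeds the time bound of Lemma~\ref{lem:time}. Property (P1) follows from the two invariants, since $n/2^h=\sigma$.

For (P2), condition on the run. The loads of $v$ at the chosen ticks are independent variables in $[0,2n]$, with mean $O(\Lambda^3)$ by Lemma~\ref{lem:load}. By Lemma~\ref{lem:conc}, w.h.p.\ their sum is at most $O(n\Lambda^3)+2n\Lambda$.

For (P3), each $I_j$ is contained in the final set $U_j$. During the run, $I_j$ gains or loses a vertex at most $2N_j\le2\cdot2^jW$ times.
\end{proof}

\section{Repair after a Batch of Edge Changes}\label{sec:repair}

We now turn the stored states into a data structure. A query is a set $F$ of at most $2\sigma$ vertex pairs. It asks for an MIS of the graph $G'$ obtained from $G$ by switching each pair of $F$ between edge and non-edge. We assume (P1)--(P3), and allow $F$ to depend on the states in any way.

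\subsection{Exact Neighbor Counts}

\begin{lemma}\label{lem:base}
For every fixed $\epsilon>0$, in $O(n^{\mu+\epsilon})$ time we can compute for each state a \emph{base} $B\subseteq I$ with $|I\setminus B|\le h\sigma$, together with the numbers
\[
c_j(x)=|N_G(x)\cap B\cap I_j|\qquad(x\in V,\ 0\le j<h).
\]
\end{lemma}
\begin{proof}
Fix $j$. Cut the sequence of states greedily into maximal blocks, so that within a block the symmetric differences of consecutive sets $I_j$ have total size at most $\sigma$. By (P3), the number of blocks is at most $1+14hn2^j/\sigma=\tO(2^jn^{1/3})$.

For a state in a given block, let $B_j$ be the intersection of the sets $I_j$ over that block. Each vertex of $I_j\setminus B_j$ appears in one of the symmetric differences within the block, so $|I_j\setminus B_j|\le\sigma$. Put $B=\bigcup_jB_j$.

Restrict the columns of the adjacency matrix to the at most $n/2^j$ vertices that belong to $I_j$ in some state. Multiply it by the matrix whose columns are the indicator vectors of the sets $B_j$, one for each block. The product contains all the numbers $c_j(x)$.

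Write $2^j=n^\tau$, so that $0\le\tau\le1/3$. Up to logarithmic factors the product has dimensions $n$, $n^{1-\tau}$ and $n^{1/3+\tau}$. The point $(1,1-\tau,1/3+\tau)$ lies on the segment from $(1,1,1/3)$ to $(1,1/3,1)$. By symmetry and convexity, $\omega(1,1-\tau,1/3+\tau)\le\mu$. Rounding $\tau$ to a fixed grid of spacing at most $\epsilon/4$ and padding the matrices, we need only constantly many multiplication algorithms, and all $h$ products take $O(n^{\mu+\epsilon})$ time. The remaining work is $\tO(n)$ per state.
\end{proof}

\subsection{Answering a Query}

Let $Z$ be the set of endpoints of the pairs in $F$, so $|Z|\le4\sigma$. We keep $F$ in a search tree, which lets us test adjacency in $G'$ in $O(\log n)$ time. One attempt to answer the query is shown in Figure~\ref{fig:repair}.

\begin{figure}[!ht]
\fbox{\begin{minipage}{0.96\textwidth}
$\texttt{repair}(F)$:
\begin{enumerate}
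\item Pick one of the $n$ states uniformly at random. Let $S=(I\setminus B)\cup(I\cap Z)$ and $s=|S|$. Put $S$ in a uniformly random order $v_1,\dots,v_s$.
\item For each pair of $F$ with both endpoints in $I$, call the later endpoint a \emph{victim}. Let $I'$ be $I$ without the victims.
\item For each active vertex $x\notin I\cup Z$: if $\pi(x)\notin Z$, then \emph{clear} $x$. Otherwise scan $p=1,\dots,s$. Stop and clear $x$ as soon as one of the following holds:
  \begin{enumerate}
  \item $v_p$ is a neighbor of $x$ and belongs to $I'$;
  \item for some level $j$ with $c_j(x)>0$, we have $p\ge\min\{s,\Lambda s/c_j(x)\}$, and none of $v_1,\dots,v_p$ is a level-$j$ neighbor of $x$.
  \end{enumerate}
\item Let $Q$ be the set of vertices outside $I'$ that were not cleared. Use equation~\eqref{eq:count} to find the set $Q_0$ of vertices of $Q$ that $I'$ does not dominate in $G'$.
\item Return the union of $I'$ and a greedy MIS of $G'[Q_0]$.
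\end{enumerate}
\end{minipage}}
\caption{One attempt to compute an MIS of $G'$.}
\label{fig:repair}
\end{figure}

We have $s\le(h+4)\sigma$. The vertices handled in line~3 lie outside $Z$, so they have the same neighbors in $G$ and in $G'$. All victims lie in $I\cap Z\subseteq S$. Hence $I'$ is the disjoint union of $I\setminus S=B\setminus Z$ and $S\cap I'$. No pair with an endpoint in $B\setminus Z$ has changed, so for every vertex $y$,
\begin{equation}\label{eq:count}
|N_{G'}(y)\cap I'|=\sum_{j<h}c_j(y)-|N_G(y)\cap B\cap Z|+|N_{G'}(y)\cap S\cap I'| .
\end{equation}
The right-hand side can be evaluated in $\tO(\sigma)$ time.

\begin{lemma}\label{lem:correct}
W.h.p., $\texttt{repair}(F)$ returns an MIS of $G'$.
\end{lemma}
\begin{proof}
Every edge of $G'$ inside $I$ belongs to $F$ and has a victim as an endpoint. So $I'$ is independent in $G'$. By the definition of $Q_0$, the output is independent, and it contains or dominates every vertex of $Q$. It remains to show that $I'$ dominates every cleared vertex.

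If $\pi(x)\notin Z$, then $\pi(x)\in I'$. Rule~(a) exhibits a neighbor in $I'$. For rule~(b), fix the state, a vertex $x$ and a level $j$ with $c=c_j(x)>0$. If one of the $c$ neighbors of $x$ in $B\cap I_j$ lies outside $S$, then it belongs to $I'$, and clearing $x$ is correct. Otherwise all $c$ of them lie in $S$. Rule~(b) can then apply with this $j$ only if they all avoid the first $\min\{s,\lceil\Lambda s/c\rceil\}$ positions. This is impossible if the minimum is $s$, and otherwise has probability at most $(1-c/s)^{\Lambda s/c}\le e^{-\Lambda}$. A union bound over $x$ and $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:fast}
With probability at least $1/2$, $\texttt{repair}(F)$ takes $\tO(\sigma^2)$ time.
\end{lemma}
\begin{proof}
For the chosen state let $L=\sum_{\{u,v\}\in F}(\Phi(u)+\Phi(v))$. By (P2), $\E[L]=O(\sigma\Lambda^3)$.

Fix the state and a vertex $x$ for which line~3 performs a scan. Then $\pi(x)\in I\cap Z$, so $s\ge1$. Write $D=D(x)$ and $k=k(x)$, and let $j$ be the level of $D$. Put $y=2\Lambda s/k$, and let $S_x$ consist of the first $\min\{s,\lceil y\rceil\}$ vertices of $S$. We call $x$ \emph{unlucky} if
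\begin{enumerate}
\item[(i)] $|D\cap S|\ge k/2$ and $D\cap S_x=\emptyset$, or
\item[(ii)] $D\cap S_x$ contains a victim.
\end{enumerate}

Suppose that $x$ is not unlucky. If $D\cap S_x$ is nonempty, then it contains a vertex of $I'$, and rule~(a) applies at that vertex. If it is empty, then $c_j(x)\ge|D\setminus S|>k/2$, and rule~(b) applies at position $|S_x|$ at the latest. Either way, $x$ is cleared within $1+2\Lambda s/k$ positions. By the second term of $\varphi$, the scans of all the vertices that are not unlucky have total length at most
\[
n+2\Lambda s\sum_{v\in Z}\ \sum_{x:\pi(x)=v}\frac1{k(x)}\le n+2\Lambda sL .
\]

Next we count the unlucky vertices. Event~(i) is impossible if $S_x=S$, and otherwise has probability at most $(1-k/(2s))^y\le e^{-\Lambda}$.

Event~(ii) requires a pair $\{u,v\}\in F$ with $v\in D$ and $u$ earlier than $v$ in the order, so that both $u$ and $v$ lie in $S_x$. For a fixed pair, the probability that both lie in $S_x$ is at most $4y^2/s^2=16\Lambda^2/k^2$. Indeed, the probability is $0$ if $y\le1$, and the bound is trivial if $y\ge s$. In the remaining case it is at most
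\[
\frac{\lceil y\rceil(\lceil y\rceil-1)}{s(s-1)}\le\frac{2y^2}{s^2/2}.
\]
We sum over all $x$ and all pairs, and use the first term of $\varphi$. Given the state, the expected number $X$ of unlucky vertices is at most $ne^{-\Lambda}+16\Lambda^2L$. Thus $\E[X]=O(\sigma\Lambda^5)$.

By Markov's inequality, with probability at least $1/2$ both $L$ and $X$ are at most four times their expectations, and so both are $\tO(\sigma)$. A position of a scan costs $O(h)$ time. Line~3 then takes $\tO(n+sL+sX)=\tO(\sigma^2)$ time.

Every vertex of $Q$ lies in $Z$, is retired, or is unlucky. By (P1), $|Q|\le5\sigma+X=\tO(\sigma)$. So lines~4 and~5 take $\tO(n+|Q|\sigma+|Q|^2)=\tO(\sigma^2)$ time. Lines~1 and~2 take $\tO(n)$ time, and $n\le\sigma^2$.
\end{proof}

To answer a query, we make up to $\Lambda$ independent attempts. An attempt is abandoned when it exceeds the time bound of Lemma~\ref{lem:fast}, and we return the output of the first one that finishes. All are abandoned with probability at most $2^{-\Lambda}$. By Lemma~\ref{lem:correct} and a union bound, w.h.p.\ none of them gives a wrong answer. Together with Theorem~\ref{thm:states} and Lemma~\ref{lem:base}, this proves the static result.

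\begin{theorem}\label{thm:oracle}
For every fixed $\epsilon>0$, an $n$-vertex graph can be preprocessed in $O(n^{\mu+\epsilon})$ time into a data structure that w.h.p.\ has the following property. For every set of at most $2n^{2/3}$ edge insertions and deletions, a query takes $\tO(n^{4/3})$ time, and it returns an MIS of the changed graph w.h.p.\ over the random bits of the query alone. Queries do not modify the data structure.
\end{theorem}

\section{Worst-Case Update Time}

We finish with the standard technique of rebuilding in the background. Divide the updates into epochs of $\sigma$ updates each, and let $G_e$ be the graph at the start of epoch $e$. During epoch $e$ we build the data structure of Theorem~\ref{thm:oracle} for $G_e$, performing $O(n^{\mu+\epsilon}/\sigma)$ steps of the construction at each update.

During epoch $e+1$, the current graph differs from $G_e$ in at most $2\sigma$ pairs. After each update we read these pairs off a log of the recent updates, and query the structure of $G_e$. Comparing the answer with the previous one gives the changes to the MIS in $O(n)$ time. If the construction or the query fails to finish within its time bound, we report an arbitrary set. In the first epoch the graph has at most $\sigma$ edges, and we run the greedy algorithm on the edge list.

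The construction for $G_e$, and the queries to it, need the adjacency matrix of $G_e$ during epochs $e$ and $e+1$. We keep one matrix for the even epochs and one for the odd epochs. At the start of epoch $e+2$, the matrix of $G_e$ is turned into that of $G_{e+2}$ by applying $2\sigma$ logged updates. Hence every update takes
\[
O(n^{\mu+\epsilon}/\sigma)+\tO(n^{4/3})=O(n^{\mu-2/3+\epsilon})
\]
time, since $\mu\ge2$.

Finally, suppose that the adversary sees the whole memory between updates. The graph $G_e$ is fixed before any random bit of its construction is drawn, and the construction reads no later update. So (P1)--(P3) hold w.h.p., whatever the adversary does. Given these properties, the guarantee of Theorem~\ref{thm:oracle} holds for every set of changes. The random bits of a query are drawn after the corresponding update has been chosen. Thus each answer is correct w.h.p. As $\mu-2/3<1.33994$, we arrive at the main theorem.

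\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$ there is a randomized algorithm that explicitly maintains a maximal independent set of an initially empty $n$-vertex graph under edge insertions and deletions, with $O(n^2)$ initialization time and worst-case update time $O(n^{\omega(1,1,1/3)-2/3+\epsilon})$. For small enough $\epsilon$ this is $O(n^{1.34})$. Each answer is correct with high probability against an adaptive adversary that sees the entire memory of the algorithm.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ACK17} I.~Abraham, S.~Chechik and S.~Krinninger. Fully dynamic all-pairs shortest paths with worst-case update-time revisited. In \emph{SODA}, 2017.

\bibitem{AOSS18} S.~Assadi, K.~Onak, B.~Schieber and S.~Solomon. Fully dynamic maximal independent set with sublinear update time. In \emph{STOC}, 2018. arXiv:1802.09709.

\bibitem{BDHSS19} S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, C.~Stein and M.~Sudan. Fully dynamic maximal independent set with polylogarithmic update time. In \emph{FOCS}, 2019.

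\bibitem{BJWY20} O.~Ben-Eliezer, R.~Jayaram, D.~P.~Woodruff and E.~Yogev. A framework for adversarially robust streaming algorithms. In \emph{PODS}, 2020.

\bibitem{BBFKS26} A.~Bernstein, S.~Bhattacharya, N.~Fischer, P.~Kiss and T.~Saranurak. Separations between oblivious and adaptive adversaries for natural dynamic graph problems. In \emph{SODA}, 2026. arXiv:2510.20341.

\bibitem{CHK16} K.~Censor-Hillel, E.~Haramaty and Z.~Karnin. Optimal dynamic distributed MIS. In \emph{PODC}, 2016.

\bibitem{CZ19} S.~Chechik and T.~Zhang. Fully dynamic maximal independent set in expected poly-log update time. In \emph{FOCS}, 2019.

\bibitem{CFZ26} H.~Chen, S.~Fan and T.~Zhang. Faster dynamic maximal independent set against adaptive adversaries. arXiv:2611.05932, 2026.

\bibitem{DZ18} Y.~Du and H.~Zhang. Improved algorithms for fully dynamic maximal independent set. arXiv:1804.08908, 2018.

\bibitem{FKMSZ05} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri and J.~Zhang. On graph problems in a semi-streaming model. \emph{Theoretical Computer Science}, 348:207--216, 2005.

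\bibitem{GK21} M.~Gupta and S.~Khan. Simple dynamic algorithms for maximal independent set, maximum flow and maximum matching. In \emph{SOSA}, 2021. arXiv:1804.01823.

\bibitem{LR83} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoretical Computer Science}, 23:171--185, 1983.

\bibitem{PW20} M.~Probst Gutenberg and C.~Wulff-Nilsen. Fully-dynamic all-pairs shortest paths: improved worst-case time and space bounds. In \emph{SODA}, 2020.

\bibitem{Tho05} M.~Thorup. Worst-case update times for fully-dynamic all-pairs shortest paths. In \emph{STOC}, 2005.

\bibitem{VXXZ24} V.~Vassilevska Williams, Y.~Xu, Z.~Xu and R.~Zhou. New bounds for matrix multiplication: from alpha to omega. In \emph{SODA}, 2024.

\end{thebibliography}

\end{document}
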